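# Symbolic dynamics for nonlocal multiwell systems of every order $s\in(0,1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Patrizi and Valdinoci constructed solutions with finitely many transitions for nonlocal multiwell systems of order $2s$, for $s>1/2$ and a slow cosine modulation. We construct solutions with prescribed bi-infinite itineraries for every $s\in(0,1)$ and every nonconstant slow periodic modulation. For $s<1/2$ we find the sharp order of the distance needed between transitions. For $s<1/4$ the transitions are located by a Riesz potential of the reciprocal of the modulation.

## 1. Introduction

We study maps $u:\mathbb R\to\mathbb R^n$ solving
$$Lu+a(x)\nabla W(u)=0,\qquad Lu(x)=\mathrm{P.V.}\!\int K(x-y)\,(u(x)-u(y))\,dy,\tag{1}$$
where $a(x)=A(x/T)$ and $T$ is large. Fix $s\in(0,1)$. We always assume:

* $K$ is even and measurable, and $\theta\,\mathbf 1_{|h|\le\rho_0}\le |h|^{1+2s}K(h)\le\Theta$, with $\theta>0$ and $\rho_0\in(0,1]$.
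* $W\in C^1(\mathbb R^n)$ is $\mathbb Z^n$-periodic, and $c_0\operatorname{dist}(p,\mathbb Z^n)^2\le W(p)\le C_0\operatorname{dist}(p,\mathbb Z^n)^2$, with $c_0>0$.
* $A$ is continuous, positive, $1$-periodic and nonconstant.

When $s\le1/4$, and only then, we also assume
$$\lim_{h\to\infty}h^{1+2s}K(h)=\kappa>0,\qquad W(p)=\tfrac12Hp\cdot p+o(|p|^2)\ \text{ as }p\to0,\tag{H}$$
for a symmetric, necessarily positive definite, matrix $H$. This holds for the fractional Laplacian with $W\in C^2$.

Put $\omega(x)=(1+|x|)^{-1-2s}$. A *solution* is a continuous $u$ with $\int|u|\omega<\infty$ that satisfies (1) in distributions.

### Previous results

* Dipierro, Patrizi and Valdinoci [1] treat systems with $s>1/2$, $a=a_1+a_2\cos(\varepsilon x)$, $W\in C^{1,1}$ and a bound on $K'$. They obtain finite chains of transitions, each jump belonging to an implicit set of energy-minimizing jumps. The local theory goes back to Rabinowitz [9].
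* Du, Gui, Sire and Wei [3] construct multilayer and clustered solutions of a scalar inhomogeneous fractional Allen–Cahn equation, also for $s>1/2$.
* For $1/4<s\le1/2$, the paper [2] constructs a single scalar heteroclinic. It leaves homoclinic and multibump orbits, and the range $s\le1/4$, for future work.
* Single scalar transitions are known for all $s$ in homogeneous media [4,5,6] and in periodic media [7].

I know of no earlier multibump result for (1) with $s\le1/2$, even when $n=1$.

### New results

Define
$$N=\begin{cases}1,&s>\frac14,\\ \log T,&s=\frac14,\\ T^{1-4s},&s<\frac14,\end{cases}\qquad
\Phi(y)=\begin{cases}2/A(y),&s\ge\frac14,\\[2pt] \displaystyle\int_{\mathbb R}\frac{|t-y|^{-4s}-|t|^{-4s}}{A(t)}\,dt,&s<\frac14.\end{cases}$$
The function $\Phi$ is continuous, periodic and nonconstant (Lemma 4). Translating $A$ translates $\Phi$, up to an additive constant. We may therefore assume that, for some $\sigma\in(0,1/2)$,
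$$[-\sigma,\sigma]\text{ contains no global maximum point of }\Phi.\tag{2}$$
Fix a set of jumps $\mathcal J\subset\mathbb Z^n$ as follows:

* if $s>1/2$, any finite set containing $0,\pm e_1,\dots,\pm e_n$;
* if $1/4<s\le1/2$, the set $\{-1,0,1\}^n$;
* if $s\le1/4$, the set $\{0,\pm e_1,\dots,\pm e_n\}$.

An *itinerary* is a sequence $z=(z_j)_{j\in\mathbb Z}$ in $\mathbb Z^n$, possibly unbounded, with $z_{j+1}-z_j\in\mathcal J$. The cell $I_j=[jT,(j+1)T]$ is *active* if $z_{j+1}\ne z_j$. Set
$$\Gamma(z)=\sup_{i\text{ active}}\ \sum_{m\ge1}\frac{|z_{i+1+m}-z_{i+1}|+|z_{i-m}-z_i|}{m^{1+2s}}.$$

**Theorem 1.** Let $r\in(0,1/4]$. There are $T_*,c_*,C_*>0$, depending only on $n,s,K,W,A,\sigma,\mathcal J,r$, with the following property. For every $T\ge T_*$ and every itinerary with
$$\Gamma(z)\le c_*T^{2s-1}N,\tag{3}$$
equation (1) has a solution $u$ such that:

1. For all $j$, $|u-z_j|\le r$ on $[(j-\sigma)T,(j+\sigma)T]$, and on all of $I_j$ if $I_j$ is inactive.
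2. For all $j$, $\int_{I_j}W(u)\le C_*N$ and $\int_{I_j}|u-z_j|^2\le C_*T$. Moreover $\sup_{I_j}|u-z_j|$ is at most $C_*$ if $s>1/4$, and at most $C_*\sqrt T$ in all cases.
3. If $z_j=\zeta$ for all large $j$, then $u(x)\to\zeta$ as $x\to+\infty$, and likewise at $-\infty$.

If $s>1/2$, every itinerary satisfies (3), and $u$ has finite energy whenever only finitely many cells are active.

This contains [1, Theorem 1.1], with $T=2\pi/\varepsilon$. Unlike [1], we do not track the constants as $s\to1$. Already for $s>1/2$, Theorem 1 allows arbitrary bounded jumps in every period and infinitely many transitions. For $s\le1/2$ it gives heteroclinic, homoclinic and chaotic solutions, including for the Peierls–Nabarro case $s=1/2$.

Put $D_T=(T^{1-2s}/N)^{1/(2s)}$ and $d_T=T\max(1,D_T)$. For large $T$:

| range of $s$ | $[\frac12,1)$ | $(\frac14,\frac12)$ | $\frac14$ | $(0,\frac14)$ |
|---|---|---|---|---|
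| $d_T$ | $T$ | $T^{1/(2s)}$ | $(T/\log T)^2$ | $T^2$ |

**Corollary 2.** Let $T\ge T_*$.

(a) For *every* sequence $(\zeta_m)_{m\in\mathbb Z}$ in $\mathbb Z^n$, there are a solution $u$ and an increasing sequence $x_m\in T\mathbb Z$ with $|u(x_m)-\zeta_m|\le r$.

(b) There are an integer $1\le D\le Cd_T/T$ and a set of solutions, compact for locally uniform convergence and invariant under translation by $DT$, on which this translation has the full two-shift as a factor. Thus the topological entropy per unit length is at least $c/d_T$.

The spacing $d_T$ is optimal among solutions with the bounds of Theorem 1.

**Theorem 3.** Let $s<1/2$, $K(h)=|h|^{-1-2s}$, $A\in C^1$ and $W\in C^{1,1}$. Let $z_j=e_1$ for $1\le j\le D$, and $z_j=0$ otherwise. For every $C_*$ there are $D_0,c>0$ such that, if $T\ge3$ and $D_0\le D\le cD_T$, no bounded solution satisfies conclusions 1 and 2 of Theorem 1.

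This itinerary has $\Gamma\le CD^{-2s}$, so Theorem 1 does realize it when $D\ge CD_T$.

**Method.** As in [1], we minimize under restrictions and then show that the restrictions are inactive. Renormalized energies appear in [2]. We cut and paste with the IMS localization identity from spectral theory, and Step 5 of Section 6 is in the spirit of the density estimates of [8]. The main new ingredients are a localization estimate with errors on the scale $N$, and lower bounds obtained by splitting a map into a lattice-valued part and a remainder.

## 2. Preliminaries

Constants $c,C$ depend only on the data listed in Theorem 1, unless a subscript indicates otherwise. We write $\alpha=\min A$, $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, $\delta v=v(x)-v(y)$ and $\delta_hv=v(\cdot+h)-v$. Set
$$\langle v,w\rangle=\tfrac12\iint K(x-y)\,\delta v\cdot\delta w=\int_0^\infty K(h)(\delta_hv,\delta_hw)_{L^2}\,dh,\qquad [v]^2=\langle v,v\rangle.$$
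The symbol $m(\nu)=\int(1-\cos\nu h)K(h)\,dh$ of $L$ is at most $C|\nu|^{2s}$. It is at least $c|\nu|^{2s}$ for $|\nu|\ge1$, and for all $\nu$ under (H). In particular, $[v]+\|v\|$ is equivalent to the $H^s$ norm.

Let $\mathcal T$ be the space of bounded, compactly supported $H^s$ maps. For a scalar cutoff $\chi$, expanding the squares gives
$$[\chi v]^2=\langle v,\chi^2v\rangle+\tfrac12\iint K(x-y)(\delta\chi)^2\,v(x)\cdot v(y).\tag{4}$$

**Lemma 4.** $\Phi$ is continuous, $1$-periodic and nonconstant.

*Proof.* Only $s<1/4$ needs proof. For bounded $y$ the integrand is $O(|t|^{-1-4s})$ at infinity, and
$$\Phi(y)=\lim_{R\to\infty}\int_{-R}^R|t|^{-4s}\Big(\frac1{A(t+y)}-\frac1{A(t)}\Big)dt$$
locally uniformly. This gives continuity and periodicity. For $k\neq0$, the $k$-th Fourier coefficient of $\Phi$ is that of $1/A$ multiplied by $2\int_0^\infty t^{-4s}\cos(2\pi kt)\,dt=c_s|k|^{4s-1}$, where $c_s>0$. ∎

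**Lemma 5.** Suppose that $v$ and the distribution $Lv$ are bounded.

(a) $v$ has a modulus of continuity depending only on $K$ and on bounds for $\|v\|_\infty$ and $\|Lv\|_\infty$.

(b) If $Lv=g-\gamma v$, with $g$ bounded and $\gamma\ge0$ a bounded scalar function, then for every $t>0$
$$|v|\le t\|g\|_\infty+C_t\,\omega*|v|.$$

*Proof.* Let $p_t$ be the probability measure with Fourier transform $e^{-tm}$. Let $p_t^0$ be the analogous measure for the kernel $K\mathbf 1_{|h|\le1}$. The symbol of that kernel is smooth, has polynomially bounded derivatives, and is at least $c|\nu|^{2s}$ at infinity. So $p_t^0$ is a Schwartz function. With $K_1=K\mathbf 1_{|h|>1}$,
$$p_t=e^{-t\int K_1}\sum_{j\ge0}\frac{t^j}{j!}K_1^{*j}*p^0_t.$$
Since $\omega*\omega\le C\omega$, we get $p_t+|p_t'|\le C_t\omega$.

For test functions, $\varphi-p_t*\varphi=\int_0^tp_\tau*L\varphi\,d\tau$. By duality, $\|v-p_t*v\|_\infty\le t\|Lv\|_\infty$, which gives (a).

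For (b), let $F(p)=(\eta^2+|p|^2)^{1/2}$. Convexity gives $LF(v)\le\nabla F(v)\cdot Lv$, pointwise for mollifications of $v$, and hence in distributions for $v$. Thus $LF(v)\le\|g\|_\infty$. The same duality gives $F(v)\le p_t*F(v)+t\|g\|_\infty$. Let $\eta\to0$. ∎

## 3. A penalized problem

Fix a nonconstant itinerary satisfying (3) with $c_*\le1$. (A constant itinerary is realized by a constant solution.) If $s>1/2$, boundedness of the jumps gives $\Gamma\le C$, so (3) is automatic for large $T$. If $s\le1/2$, then $\Gamma\le C$ follows from (3).

Fix $\sigma'\in(\sigma,1/2)$ for which (2) still holds. For $0<t<1/2$ put
$$\Omega_t=\mathbb R\setminus\bigcup_{i\text{ active}}\big((i+t)T,(i+1-t)T\big),$$
so that $\Omega_{\sigma/2}\subset\Omega_\sigma\subset\Omega_{\sigma'}$.

Fix an even mollifier $\varrho$ supported in $[-1,1]$. Let $S$ be the convolution of $\varrho$ with the step function equal to $z_j$ on $\{|x-jT|<T/2\}$. For large $T$, $S$ agrees with that step function on $\Omega_{\sigma'}$. Put $f=LS$.

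For an active $i$, let $x_i=(i+\frac12)T$, and let $S^i$ be the mollified single step from $z_i$ to $z_{i+1}$ at $x_i$. The definition of $\Gamma$ gives
$$\int\frac{|S-S^i|(y)}{|y-x_i|^{1+2s}}\,dy\le CT^{-2s}\Gamma,\qquad\sum_{j\ne i\text{ active}}|j-i|^{-1-2s}\le2\Gamma.\tag{5}$$
In particular $\int|S|\omega<\infty$. Also $|LS^i(x)|\le C(1+|x-x_i|)^{-2s}$. If $x_i$ is an active midpoint nearest to $x$, then $|x-y|\ge|y-x_i|/3$ for $y\in\operatorname{supp}(S-S^i)$. Therefore
$$|f|\le C\ \text{ on }\mathbb R,\qquad|f|\le CT^{-2s}\ \text{ on }\Omega_{\sigma'}.\tag{6}$$
Fix a constant $C_1\ge\|f\|_\infty+\|A\|_\infty\|\nabla W\|_\infty$, independent of $T$ and $z$.

Let $B\ge1$, to be chosen later. Put $b=r$ on $\Omega_\sigma$ and $b=B$ elsewhere, and define
$$V(x,p)=a(x)W(S(x)+p)+(|p|-b(x))_+^2 .$$
Then
$$c|p|^2\le V(x,p)\le C|p|^2\qquad(x\in\Omega_\sigma,\ p\in\mathbb R^n).\tag{7}$$
Our constants $c,C$ never depend on $B$ or $c_*$.

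**Lemma 6.** There is a uniformly continuous $v\in H^s_{\rm loc}$ with $|v|\le B+C_1$ such that
$$\tfrac12[\varphi]^2+\langle v,\varphi\rangle+\int\big(f\cdot\varphi+V(x,v+\varphi)-V(x,v)\big)\ge0\qquad(\varphi\in\mathcal T).\tag{8}$$
It solves $Lv+f+\nabla_pV(x,v)=0$, and
$$|v|\le C_1t+C_t\,\omega*|v|\qquad(t>0).\tag{9}$$
If $s>1/2$ and only finitely many cells are active, then $v\in H^s(\mathbb R)$.

*Proof.* By the direct method, the functional
$$\tfrac12[v]^2+\int_{|x|<R}(f\cdot v+V(x,v))+\int_{|x|>R}|v|^2$$
has a minimizer $v_R\in H^s$. The integrands increase radially for $|v|\ge B+C_1$, and projection onto a ball does not increase $[v]$. So we may take $|v_R|\le B+C_1$.

The Euler–Lagrange equation bounds $Lv_R$ independently of $R$. By Lemma 5(a) and (4), a subsequence converges locally uniformly, and weakly in $H^s_{\rm loc}$, to some $v$. For fixed $\varphi$, inequality (8) holds for $v_R$ when $R$ is large, and it passes to the limit. The equation follows from (8), and (9) follows from Lemma 5(b).

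In the last case of the statement, $f\in L^2$ and $\mathbb R\setminus\Omega_\sigma$ is bounded. Comparison with $0$, together with (7), then bounds $v_R$ in $H^s$. ∎

Put $u=S+v$. **Our goal is to prove $|v|\le b$.** Then $u$ solves (1) and satisfies conclusion 1 and the finite-energy assertion. We use the finite quantity
$$X=1+\sup_j\frac1T\int_{I_j}|v|^2 .$$

## 4. Localization

Let $J^-$ be a compact interval, let $\ell\ge1$, and put $J^+=J^-+[-\ell,\ell]$. Let $\vartheta$ be continuous, equal to $\pi/2$ on $J^-$, zero outside $J^+$, and affine in between. Put
$$v^\flat=v\sin\vartheta,\qquad K^\ell(h)=K(h)\min(1,h^2/\ell^2).$$
Note that $\int K^\ell\le C\ell^{-2s}$.

**Lemma 7.** Suppose that $J^+\setminus J^-\subset\Omega_\sigma$. Let $\varphi\in\mathcal T$ be supported at distance at least $\ell$ from $\mathbb R\setminus J^-$, and put $\Psi=|v|+|\varphi|$. Then
$$\begin{aligned}\tfrac12[v^\flat]^2+\int_{J^-}(f\cdot v+V(x,v))\le{}&\tfrac12[\varphi]^2+\int_{J^-}(f\cdot\varphi+V(x,\varphi))+C\int_{J^+\setminus J^-}(|v|^2+|f|^2)\\&+C\int_{J^+}\int_{\mathbb R\setminus J^-}K^\ell(x-y)\Psi(x)\Psi(y)\,dy\,dx.\end{aligned}$$

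*Proof.* Use (8) to compare $v$ with $\tilde v=\varphi+v\cos\vartheta$. We have the identity
$$|\delta\tilde v|^2-|\delta v|^2=|\delta\varphi|^2-|\delta v^\flat|^2+2\,\delta\varphi\cdot\delta(v\cos\vartheta)+2(1-\cos\delta\vartheta)\,v(x)\cdot v(y).$$
The last two terms vanish unless one of $x,y$ is in $J^+$ and the other is outside $J^-$. The first of them also vanishes for $|x-y|<\ell$. Both are bounded by $C\min(1,|x-y|^2/\ell^2)\Psi(x)\Psi(y)$. For the potential terms on $J^+\setminus J^-$, use (7). ∎

**Lemma 8.** For large $T$ and all $j$,
$$\int_{I_j\cap\Omega_{\sigma/2}}|v|^2\le CXT^{1-4s}.\tag{10}$$
Moreover, $u$ satisfies conclusion 3 of Theorem 1.

*Proof.* Let $R\ge16$, and let $I$ be a compact interval with $I'=I+[-R,R]\subset\Omega_\sigma$. Take $\ell=\sqrt R$ and $J^-=I+[-t,t]$. By averaging, we can choose $t\in[0,R/4]$ with
$$\int_{J^+\setminus J^-}|v|^2\le CR^{-1/2}\int_{I'}|v|^2.$$
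Apply Lemma 7 with $\varphi=0$. The part $|x-y|\le R/2$ of the double integral is at most $CR^{-s}\int_{I'}|v|^2$. The rest is at most $\int_{J^+}|v|\tau_R$, where
$$\tau_R(x)=\int_{|h|>R/2}K(h)|v(x+h)|\,dh.$$
By (7) and Young's inequality, with $\beta=\min(s,1/2)$,
$$\int_I|v|^2\le CR^{-\beta}\int_{I'}|v|^2+C\int_{I'}(|f|^2+\tau_R^2).\tag{11}$$

Take $R=\sigma T/16$, so that $\tau_R\le C\sqrt X\,T^{-2s}$. Starting from a component of $I_j\cap\Omega_{\sigma/2}$, apply (11) eight times. All the enlarged intervals stay in $\Omega_\sigma$. Since $8\beta\ge4s$, this and (6) give (10).

Now suppose that $z_j$ is constant for large $j$. Then $f(x)\to0$ as $x\to+\infty$, by dominated convergence. For fixed $R$, let $\nu=\limsup_{x\to+\infty}\int_x^{x+R}|v|^2$. Summing over intervals of length $R$, and using that $v$ is bounded, gives $\limsup_{x\to+\infty}\tau_R(x)\le CR^{-1/2-2s}\sqrt\nu$. So (11) yields $\nu\le C(R^{-\beta}+R^{-4s})\nu$, and $\nu=0$ for large $R$. Uniform continuity gives $v(x)\to0$. The argument at $-\infty$ is the same. ∎

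Now fix an active cell. By periodicity we may assume that it is $I_0$, with $z_0=0$ and $z_1=e$. For $U=S^0+\varphi$ with $\varphi\in\mathcal T$, define
$$\begin{aligned}\mathcal E_a(U)&=\tfrac12\int_0^\infty K(h)\big(\|\delta_hU\|^2-\|\delta_hS^0\|^2\big)dh+\int aW(U)\\&=\tfrac12[\varphi]^2+\int LS^0\cdot\varphi+\int aW(U).\end{aligned}$$
Define $\mathcal E_\alpha$ in the same way, with $a$ replaced by the constant $\alpha$. The $h$-integral converges absolutely and is invariant under translations of $U$. We note that
$$\|\delta_hS^0\|^2\le|e|^2\min(h,Ch^2).\tag{12}$$

**Lemma 9.** Let $M\ge0$ be an integer. Suppose that the cells $I_j$ with $0<|j|\le2M$ are inactive, and that $T$ is large depending on $M$. Put $\ell=\sqrt T$. There is $t\in[0,\sigma T/8]$ such that the following holds for
$$J^-=[-MT-t,(M+1)T+t],\qquad u^\flat=S^0+v^\flat .$$
Let $Y\ge X$, and let $\varphi$ be as in Lemma 7. Assume $|\varphi|\le b$ and $|\varphi|^2\le Y$ on $\mathbb R$, and $|\varphi|^2\le YT^{-4s}$ on $\Omega_{\sigma/2}$. Then
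$$\mathcal E_a(u^\flat)\le\mathcal E_a(S^0+\varphi)+CY\big(c_*N+(M+1)^{-2s}T^{1-4s}\big),\tag{13}$$
with $C$ independent of $M$. Also $u^\flat=u$ on $I_0$.

*Proof.* Write $\Omega=\Omega_{\sigma/2}$, $O=I_0\setminus\Omega$ and $O'=\mathbb R\setminus(\Omega\cup O)$. Then $J^+\subset O\cup\Omega$, and $S=S^0$ on $J^+$. By (6), (10) and averaging, we can choose $t$ with
$$\int_{J^+\setminus J^-}(|v|^2+|f|^2+|LS^0|^2)\le CXT^{1/2-4s}.\tag{14}$$
For every $j$,
$$\int_{I_j}\Psi^2\le CYT,\qquad\int_{I_j\cap\Omega}\Psi^2\le CYT^{1-4s}.$$
Hence $\int_{J^+}\Psi\le C\sqrt Y\,T$ once $(M+1)T^{-2s}\le1$.

The inequality $|x-y|\ge c|y-T/2|$ holds when $x\in J^+$ and $y\in O'\cup\operatorname{supp}(S-S^0)$. It also holds when $x\in O$ and $y\notin J^-$. By (5), $|f-LS^0|\le CT^{-2s}\Gamma$ on $J^+$. So replacing $f$ by $LS^0$ in the integrals over $J^-$ in Lemma 7 costs at most $CYT^{1-2s}\Gamma$.

Split the double integral in Lemma 7 into three parts.

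* The part $y\in O'$ is, by (5), at most
$$CYT^2\sum_{j\ne0\text{ active}}(|j|T)^{-1-2s}\le CYT^{1-2s}\Gamma.$$
* The part $x\in O$, $y\in\Omega\setminus J^-$ is at most
$$CYT\sum_{|j|>M}T^{1-2s}(|j|T)^{-1-2s}\le CY(M+1)^{-2s}T^{1-4s}.$$
* The part $x,y\in\Omega$ is at most $C(M+1)T^{-s}\,YT^{1-4s}$. Here use Young's convolution inequality for equal or adjacent cells, and the upper bound on $K$ for all other pairs of cells.

Finally, $V(x,v)\ge aW(u)$ and $V(x,\varphi)=aW(S^0+\varphi)$ on $J^-$. The integrals over $J^+\setminus J^-$ occurring in $\mathcal E_a(u^\flat)$ are controlled by (14). Since $T^{1-2s}\Gamma\le c_*N$, we obtain (13) for large $T$. ∎

In the next two sections we write each $U\in S^0+\mathcal T$ as
$$U=k+w,\qquad k(x)\in\mathbb Z^n,\quad w(x)\in[-\tfrac12,\tfrac12)^n.$$
Then $w$ has compact support and $W(U)=W(w)\ge c_0|w|^2$. Also $k=0$ near $-\infty$ and $k=e$ near $+\infty$, so $\int\delta_hk=he$.

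## 5. Proof of Theorem 1 for $s>1/4$

**Step 1: coercivity.** We claim that
$$\mathcal E_\alpha(U)\ge\tfrac12\int_0^1K(h)\|\delta_hU\|^2dh+c\|w\|^2-C.\tag{15}$$
For $s>1/2$ this is immediate from (12). For $s\le1/2$ the coordinates of $e$ lie in $\{-1,0,1\}$. Since $j^2\ge|j|$ for integers $j$, we get $\|\delta_hk\|^2\ge h|e|^2$. Thus $\|\delta_hU\|\ge|e|\sqrt h-2\|w\|$, and so
$$\|\delta_hU\|^2-h|e|^2\ge-4|e|\sqrt h\,\|w\|.$$
As $\int_1^\infty\sqrt h\,K(h)\,dh<\infty$ for $s>1/4$, (15) follows from (12) and Young's inequality.

Hence $m_e=\inf\mathcal E_\alpha$ is finite. It does not depend on $T$.

Suppose that $\mathcal E_\alpha(U)\le m_e+1$. By (15), $\|w\|\le C$, and for some $h\in(\rho_0/2,\rho_0)$ we have $\int|\delta_hk|\le\|\delta_hk\|^2\le C$. Telescoping from $-\infty$ gives $\int_x^{x+h}|k|\le C$ for every $x$. So
$$\mathcal E_\alpha(U)\le m_e+1\quad\Longrightarrow\quad\int W(U)+\sup_x\int_x^{x+1}|U|\le C.\tag{16}$$

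**Step 2: almost minimality.** Let $\eta\in(0,1)$. For each nonzero $e\in\mathcal J$, choose a profile $U_e$, independent of $T$, with $\mathcal E_\alpha(U_e)\le m_e+\eta/3$. Fix any
$$B\ge B(\eta):=\max_e(\|U_e\|_\infty+|e|).$$
Then $X\le1+(B+C_1)^2$.

By the choice of $\sigma'$, $A$ has a minimum point $y_*\in(\sigma',1-\sigma')$. For large $T$, the map $\varphi=U_e(\cdot-y_*T)-S^0$ is supported in $(\sigma T,(1-\sigma)T)$, and $|\varphi|\le B$. Since $W(U_e)$ has compact support, $\mathcal E_a(S^0+\varphi)\to\mathcal E_\alpha(U_e)$ as $T\to\infty$.

Apply Lemma 9 with $M=0$. If $c_*$ is small and $T$ is large, depending on $\eta$ and $B$, it gives $\mathcal E_a(u^\flat)\le m_e+\eta$. Consequently, in every active cell,
$$\mathcal E_\alpha(u^\flat)\le m_e+1,\qquad\int(a-\alpha)W(u^\flat)\le\eta.\tag{17}$$

**Step 3: removing the penalty.** For large $T$ the right side of (10) is at most $1$. With (16) and (17), this gives $\omega*|v|\le C$. By (9), $|v|\le B_0$, where $B_0$ is **independent of $\eta$ and $B$**. The equation then gives $|Lv|\le C_1+2B_0$. By Lemma 5(a), $v$ has a modulus of continuity that is also independent of $\eta$ and $B$.

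The right side of (10) tends to zero as $T\to\infty$. Hence $|v|\le r$ on $\Omega_{\sigma/2}$ for large $T$.

On the intervals $[\sigma T/2,\sigma T]$ and $[(1-\sigma)T,(1-\sigma/2)T]$ of the active cell, (2) gives $a-\alpha\ge c$. By (17), the integral of $\operatorname{dist}(v,\mathbb Z^n)^2$ over them is at most $C\eta$. Fix $\eta$ so small that the modulus of continuity forces $\operatorname{dist}(v,\mathbb Z^n)\le r$ there. Each interval has an endpoint in $\Omega_{\sigma/2}$, and the closed $r$-balls around lattice points are disjoint. So $|v|\le r$ on both intervals.

With this $\eta$, take $B=\max(B_0,B(\eta))$, and then choose $c_*$ and $T_*$. We have proved $|v|\le b$. Conclusion 2 follows from $|v|\le B_0$, (10) and (16). ∎

## 6. Proof of Theorem 1 for $s\le1/4$

Take $B=T$. Now $|e|=1$, $N\to\infty$ and $T^{2s}N=o(T)$. By (3), $\Gamma\to0$, so (5) shows that Lemma 9 applies for any fixed $M$ once $T$ is large. All $o(\cdot)$ terms refer to $T\to\infty$ with $M$ fixed. They are uniform in the itinerary and in the active cell.

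Put
$$G(x)=\int_{\max(1,|x|)}^\infty K,\qquad\kappa'=\frac{\kappa}{2s},\qquad\mu=H^{-1}e\cdot e.$$
Thus $G(x)\sim\kappa'|x|^{-2s}$ at infinity. Let $\lambda\ge1$ be so large that $K(h)\ge\frac\kappa2h^{-1-2s}$ for $h\ge\lambda$. Write $\langle\cdot,\cdot\rangle_\lambda$, $[\cdot]_\lambda$ and $G_\lambda$ for the objects associated with the kernel $K\mathbf 1_{|h|>\lambda}$. Decompose $u^\flat=k+w$.

**Step 1: $k$ is close to a single step.** We claim that there is $\xi\in J^+$, independent of $\lambda$, such that $k_0=e\mathbf 1_{(\xi,\infty)}$ and $q=k-k_0$ satisfy
$$[q]_\lambda^2\le C\int_\lambda^\infty K(h)\big(\|\delta_hk\|^2-h\big)dh+C_\lambda,\tag{18}$$
with $C$ independent of $\lambda$.

Let $E=\{k\cdot e\ge1\}$, $\hat k=k-e\mathbf 1_E$ and $\iota(h)=|\{x\in E:x+h\notin E\}|$. Both $\mathbf 1_E$ and $\hat k\cdot e$ are nondecreasing functions of the integer $k\cdot e$. Also $\|\delta_h\mathbf 1_E\|^2=h+2\iota(h)$. Therefore
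$$\|\delta_hk\|^2-h\ge2\iota(h)+\|\delta_h\hat k\|^2.\tag{19}$$

Let $\xi$ minimize $t\mapsto\int_0^t(2\cdot\mathbf 1_E-1)$. Then $\xi\in J^+$. The set $E$ fills at most half of every interval $(x,\xi)$, and at least half of every interval $(\xi,x)$. Put $P_-=E\cap(-\infty,\xi)$ and $P_+=(\xi,\infty)\setminus E$. Since $P_-$ has finite measure,
$$\|\delta_h\mathbf 1_{P_-}\|^2=2|\{x\in P_-:x+h\notin P_-\}|\le2\iota(h)+2|P_-\cap(\xi-h,\xi)|.$$
If $\xi-x>4\lambda$, the density property gives
$$\int_\lambda^{\xi-x}K(h)\mathbf 1_{x+h\notin E}\,dh\ge c(\xi-x)^{-2s}.$$
Hence
$$\int_\lambda^\infty K(h)|P_-\cap(\xi-h,\xi)|\,dh\le C_\lambda+C\int_{P_-\cap\{\xi-x>4\lambda\}}\frac{dx}{(\xi-x)^{2s}}\le C_\lambda+C\int_\lambda^\infty K\iota .$$
So $[\mathbf 1_{P_-}]_\lambda^2\le C_\lambda+C\int_\lambda^\infty K\iota$. The same bound holds for $P_+$, by reflecting and taking complements. Since $q=\hat k+e(\mathbf 1_{P_-}-\mathbf 1_{P_+})$ a.e., (18) follows from (19).

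**Step 2: lower bounds, and a bound for $X$.** Discard $\|\delta_hu^\flat\|^2$ for $h<\lambda$, use (12), and expand the square. This gives
$$\mathcal E_a(u^\flat)\ge\tfrac12\int_\lambda^\infty K(h)(\|\delta_hk\|^2-h)\,dh+\langle k_0,w\rangle_\lambda+\langle q,w\rangle_\lambda+\int aW(w)-C_\lambda .$$
Here $\langle k_0,w\rangle_\lambda=\int\operatorname{sgn}(x-\xi)G_\lambda(x-\xi)\,e\cdot w$, and $[w]_\lambda^2\le C\lambda^{-2s}\|w\|^2$. By (18) and Young's inequality,
$$\mathcal E_a(u^\flat)\ge c[q]_\lambda^2+\int_{J^+}\Big(aW(w)-C\lambda^{-2s}|w|^2-G_\lambda(x-\xi)|e\cdot w|\Big)dx-C_\lambda.\tag{20}$$

First fix one large $\lambda$. We have $\int_{J^+}G(x-\xi)^2dx\le C_MN$. Since $q$ is supported in $J^+$, $\|\delta_hq\|^2=2\|q\|^2$ for $h>|J^+|$. Hence $[q]_\lambda^2\ge c_MT^{-2s}\|q\|^2$. Combining (20) with (13) for $\varphi=0$ gives
$$T^{-2s}\|q\|^2+\|w\|^2\le C_MXN.\tag{21}$$
On $I_0$ we have
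$$v=q+w+(k_0-S^0).\tag{22}$$
Take $M=0$, and use (10) for the inactive cells. We get $X\le C+o(1)X$. As $X$ is finite, **$X\le C$** for large $T$. With (10) and (21), this proves the integral bounds in conclusion 2. By (9), also
$$|v|\le C\sqrt T\le B.\tag{23}$$

For every fixed $M$, (21) now gives $\|q+w\|^2=o(T)$. It follows that $\xi\in I_0$ for large $T$. Indeed, otherwise $|k_0-S^0|=1$ on a component of $I_0\cap\Omega_{\sigma/2}$, which contradicts (10) and (22).

Next we sharpen the lower bound. Given $\eta>0$, we claim that for $\lambda$ large the integrand in (20) is at least
$$-(1+\eta)\frac{\mu\,G(x-\xi)^2}{2a(x)}.$$
For $|w|$ below a threshold depending on $\eta$, (H) gives $aW(w)-C\lambda^{-2s}|w|^2\ge\frac{a}{2(1+\eta)}Hw\cdot w$. The claim then follows from $|e\cdot w|^2\le\mu\,Hw\cdot w$ and $G_\lambda\le G$. Above the threshold the integrand is nonnegative for large $\lambda$, because $G_\lambda\le C\lambda^{-2s}$.

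Since $\eta$ is arbitrary and $N\to\infty$, we conclude that
$$\mathcal E_a(u^\flat)\ge-\frac\mu2F(\xi)-o(N),\qquad\text{where }F(\xi)=\int_{J^+}\frac{G(x-\xi)^2}{a(x)}\,dx.\tag{24}$$

**Step 3: a matching competitor.** Let $y_*\in(\sigma',1-\sigma')$ maximize $\Phi$, and put $\xi_*=y_*T$. Let $\Sigma$ be the translate of $S^0$ centred at $\xi_*$. Let $\psi(x)$ be the minimum of $1$ and the distance from $x$ to the set
$$\{|x-\xi_*|\le\log T\}\cup\{\operatorname{dist}(x,\mathbb R\setminus J^-)\le\sqrt T\}.$$
Put $\tilde a=\varrho*a$, so that $\tilde a-a\to0$ and $\tilde a'\to0$ uniformly. Define
$$w_*(x)=-\frac{\kappa'\,\psi(x)\operatorname{sgn}(x-\xi_*)}{\tilde a(x)\,|x-\xi_*|^{2s}}\,H^{-1}e .$$
Then $\|w_*\|_\infty=o(1)$, $\|w_*\|^2\le C_MN$ and $\|w_*'\|^2=o(N)$. Hence
$$[w_*]^2\le C\|w_*\|^{2-2s}\|w_*'\|^{2s}=o(N).$$
The set $J^+\cap\{\psi<1\}$ contributes $o(N)$ to $F(\xi_*)$. On the support of $w_*$, the map $\Sigma$ is lattice-valued and
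$$L\Sigma(x)=(\kappa'+o(1))\operatorname{sgn}(x-\xi_*)|x-\xi_*|^{-2s}e.$$
Translation invariance of the interaction term and (H) give
$$\mathcal E_a(\Sigma+w_*)=\tfrac12[w_*]^2+\int L\Sigma\cdot w_*+\int aW(w_*)+O(1)=-\frac\mu2F(\xi_*)+o(N).$$

The map $\varphi=\Sigma+w_*-S^0$ satisfies $|\varphi|\le2$ on $\mathbb R$, and $|\varphi|\le CT^{-2s}$ on $\Omega_\sigma$. So Lemma 9 applies with $Y\le C$, independently of $M$. With (24) it yields
$$\frac{F(\xi_*)-F(\xi)}N\le C\big(c_*+(M+1)^{-2s}\big)+o(1).\tag{25}$$

**Step 4: locating the step.** Uniformly for $y\in[0,1]$,
$$\frac{F(\xi_*)-F(yT)}N=\kappa'^2\big(\Phi(y_*)-\Phi(y)\big)+O\big((M+1)^{-4s}\big)+o(1).\tag{26}$$
For $s<1/4$, substitute $x=Tt$ and use that $T^{4s}G(Tt)^2\to\kappa'^2|t|^{-4s}$ in $L^1_{\rm loc}$. The $O$-term is the tail of the integral defining $\Phi(y_*)-\Phi(y)$.

For $s=1/4$, consider the measure $G(x-yT)^2dx/\log T$ on $J^+$. By the argument that gave $\xi\in I_0$, we in fact have $\xi/T\in[\sigma/4,1-\sigma/4]$ for large $T$. In this case we assert and use (26) only for $y$ in that smaller range. For such $y$ the total mass tends to $2\kappa'^2$, and the mass outside $\{|x-yT|\le\eta T\}$ tends to $0$ for each $\eta>0$. Thus $F(yT)/N\to2\kappa'^2/A(y)$ uniformly, which gives (26).

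Now fix $M$ large, and then $c_*$ small. For large $T$, (25) and (26) give $\Phi(\xi/T)>\max_{[-\sigma',\sigma']}\Phi$. Therefore $\xi\in(\sigma'T,(1-\sigma')T)$, and $k_0=S^0$ on $I_0\cap\Omega_{\sigma'}$. By (10), (21) and (22),
$$\sup_j\int_{I_j\cap\Omega_{\sigma'}}|v|^2=o(T).\tag{27}$$

**Step 5: from mean to uniform smallness.** Fix $x_0\in\Omega_\sigma$ and write $Q_\rho=(x_0-\rho,x_0+\rho)$. Consider the statement
$$\mathcal P(R):\qquad\int_{Q_\rho}|v|^2\le C_2\,\rho\,(\rho/T)^s\quad\text{for all }\rho\ge R.$$
Since $X\le C$, we can fix $C_2\ge1$ so that $\mathcal P((\sigma'-\sigma)T)$ holds. By (27), for any fixed $\tau\in(0,(\sigma'-\sigma)/2)$, the statement $\mathcal P(\tau T)$ holds for large $T$.

Assume $\mathcal P(R)$ for some $R\le\tau T$, and put $d=(R/T)^s$. For $t\in(R,2R)$ we have $Q_t\subset\Omega_{\sigma'}$. Since $s<1/2$ and $v$ is bounded, $v\mathbf 1_{Q_t}\in\mathcal T$. Taking $\varphi=-v\mathbf 1_{Q_t}$ in (8) gives
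$$\tfrac12[v\mathbf 1_{Q_t}]^2+\alpha\int_{Q_t}W(v)\le\int_{Q_t}\int_{\mathbb R\setminus Q_t}K(x-y)|v(x)||v(y)|\,dy\,dx+\int_{Q_t}|f||v|.$$
The last term is at most $CT^{-2s}R\sqrt d\le CR^{1-2s}d$. The average of the double integral over $t\in(R,2R)$ is at most
$$\int_{Q_{2R}}\int_{\mathbb R}K(x-y)\min\Big(1,\frac{|x-y|}R\Big)\big(|v(x)|^2+|v(y)|^2\big)dy\,dx .$$
Since $\int K(h)\min(1,|h|/R)\,dh\le CR^{-2s}$, this is bounded by
$$CR^{-2s}\int_{Q_{4R}}|v|^2+CR\int_{\mathbb R\setminus Q_{4R}}\frac{|v(y)|^2\,dy}{|y-x_0|^{1+2s}}\le CR^{1-2s}d .$$
The last inequality follows from $\mathcal P(R)$ by summing over dyadic annuli.

Choose $t$ for which the double integral is at most its average. Let $p=2/(1-2s)$. Under (H), the fractional Sobolev inequality reads $\|g\|_{L^p}^2\le C[g]^2$ for $g\in\mathcal T$. Also $|v|^2\le CW(v)+C|v|^p$. Therefore
$$\int_{Q_R}|v|^2\le CRd\,\big(R^{-2s}+d^{2s/(1-2s)}\big).$$
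Fix $R_0$ large and $\tau$ small, so that the right side is at most $Rd/4$ whenever $R_0\le R\le\tau T$. Then $\mathcal P(R)$ implies $\mathcal P(R/2)$ in this range.

By iteration, $\mathcal P(R_0)$ holds. Summing over dyadic annuli gives $(\omega*|v|^2)(x_0)\le CT^{-s}$. Now (9), with $t=r/(2C_1)$, gives $|v(x_0)|\le r$ for large $T$, uniformly in $x_0\in\Omega_\sigma$. Together with (23), this proves $|v|\le b$ and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

(a) Join consecutive points $\zeta_m$ by nonempty nearest-neighbour lattice paths, and number the resulting steps by $l\in\mathbb Z$. Put the $l$-th step in the cell with index $i_l=D\operatorname{sgn}(l)(2^{|l|}-1)$. By the triangle inequality,
$$\Gamma\le C\sup_{l_0}\sum_{l\ne l_0}|i_l-i_{l_0}|^{-2s}\le C\sum_l(D2^{|l|-1})^{-2s}\le CD^{-2s}.$$
So (3) holds for large $D$.

(b) An itinerary with values in $\{0,e_1\}$, constant on the blocks $mD\le j<(m+1)D$, has $\Gamma\le CD^{-2s}$. It therefore satisfies (3) when $D=\lceil CD_T\rceil$, for a suitable $C$.

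Consider all solutions with $|u|\le1+C_*\sqrt T$ and $\operatorname{dist}(u(mDT),\{0,e_1\})\le r$ for every $m$. This set is invariant under translation by $DT$, and it is compact by Lemma 5(a). Reading off the nearest well at the points $mDT$ is a continuous map that intertwines the translation with the shift. It is onto by Theorem 1. ∎

## 8. Proof of Theorem 3

Let $u$ be such a solution, with $D\ge10$, and put $v=u-S$. Constants may now depend on $C_*$. Conclusions 1 and 2 give $\int_{I_j}|v|^2\le CN$ on inactive cells, and $\int_{I_j}|v|\le CT$ on all cells. We will use $T^{-2s}\sqrt{NT}\le CN$.

The map $u$ is Lipschitz, by iterating the standard estimates in [10, Propositions 2.8 and 2.9]. These say that a bounded $u$ with bounded $(-\Delta)^su$ lies in $C^\gamma$ for $\gamma<2s$, and that $(-\Delta)^su\in C^\gamma$ gives $u\in C^{\gamma+2s}$ for noninteger exponents.

Choose a smooth $Z$ supported in $[-4T,5T]$, equal to $1$ on $[-3T,4T]$, with $|Z'|\le C/T$. For bounded Lipschitz $U$, symmetrization and integration by parts give
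$$\mathcal D(U):=\int LU\cdot ZU'=-\tfrac14\iint|\delta U|^2\,\mathcal K,$$
where
$$\mathcal K(x,y)=K(x-y)\Big(Z'(x)+Z'(y)-(1+2s)\frac{Z(x)-Z(y)}{x-y}\Big).$$
In particular $|\mathcal K|\le CK/T$. By the equation,
$$|\mathcal D(u)|=\Big|\int(aZ)'W(u)\Big|\le CN/T.\tag{28}$$

Let $\psi$ be a smooth cutoff that vanishes on $I_0\cup I_D$ and equals $1$ at distance at least $T$ from these cells. Put $w=\psi v$ and $P=u-w$. We claim that
$$|\mathcal D(u)-\mathcal D(P)|\le CN/T.\tag{29}$$

If $|x-y|<T$ and $\mathcal K(x,y)\neq0$, then $x,y$ both lie in $[-5T,-2T]$ or both lie in $[3T,6T]$. There $\delta P=0$ and $\delta u=\delta v$. Take a cutoff $\chi$ equal to $1$ on these intervals, supported in $[-6T,-T]\cup[2T,7T]$, with $|\chi'|\le C/T$. On its support, $|Lv|\le C(T^{-2s}+|v|)$. So (4) gives
$$[\chi v]^2\le C\int_{\operatorname{supp}\chi}\big(|v|^2+T^{-2s}|v|\big)\le CN.$$
Thus the region $|x-y|<T$ contributes at most $CN/T$ to (29).

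For $|x-y|\ge T$, note that $P$ and $w$ are bounded by $C$ on the support of $w$. Hence
$$\big||\delta u|^2-|\delta P|^2\big|\le C|w(x)|(1+|P(y)|)+C|w(y)|(1+|P(x)|).$$
On each cell, $\int|w|\le C\sqrt{NT}$ and $\int(1+|P|)\le CT$. Also $\mathcal K$ vanishes unless $x$ or $y$ lies in $\operatorname{supp}Z$. Summing over pairs of cells bounds this contribution by $CT^{-1-2s}\sqrt{NT}\le CN/T$. This proves (29).

Write $P=P_1+P_2$, where $P_1=P$ on $(-\infty,2T]$ and $P_1=e_1$ afterwards. Then $ZP'=P_1'$. Also $LP_i=g*P_i'$, with $g(x)=\operatorname{sgn}(x)|x|^{-2s}/(2s)$. Since $g$ is odd and locally integrable, $\int LP_1\cdot P_1'=0$.

The maps $P_1-e_1\mathbf 1_{(0,\infty)}$ and $P_2+e_1\mathbf 1_{(DT,\infty)}$ have $L^1$ norm at most $CT$. They are supported in $[-T,2T]$ and $[(D-1)T,(D+2)T]$ respectively. Integrating by parts in these remainders gives
$$\mathcal D(P)=\iint g(x-y)\,P_1'(x)\cdot P_2'(y)\,dx\,dy=\frac{(DT)^{-2s}}{2s}\big(1+O(1/D)\big).$$
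For $D\ge D_0$, (28) and (29) now give $(DT)^{-2s}\le CN/T$. This says $D\ge c'D_T$ for some $c'>0$, and the theorem follows with $c=c'/2$. ∎
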